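\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{A sharp propensity threshold for networking\\ in arbitrarily long arrays of chaotic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weak train of pulses is applied to one end of a symmetrically coupled chain of chaotic flows. Each flow has a saddle focus with expansion rate $\gamma$ and a contracting island crossed in a long time $L$. For this class we turn the propensity criterion of Arecchi, Allaria and Leyva into a theorem. The least coupling for which the whole chain has a stable response of period $T$, faster than its free spiking, is $e^{-\gamma(T-L)}$ up to constant factors, whatever the number of sites. Near the natural period this is the size of the chaotic tangle. Aperiodic patterns are relayed over exponentially many sites. In alternating bands of periods, the coherence of a weakly jittered train grows as the fourth root of the distance or decays exponentially.
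\end{abstract}

\maketitle

It is not known in general when a weak signal, applied to one element of a large chaotic network, can impose its timing on all the others. Arecchi, Allaria and Leyva \cite{AAL} proposed that this happens when each element combines a small, sensitive chaotic region with an island of stability. They supported this propensity criterion by simulating a chain of 20 lasers in the regime of homoclinic chaos (HC). Other simulations mapped the transmitted frequencies for up to 80 sites \cite{Leyva}, found a critical coupling insensitive to the size of the array \cite{Ciszak}, and explored chains of heteroclinic units \cite{Thakur}. To our knowledge the criterion has not been proved, and no formula for the threshold is available.

Existing theory covers different situations. For complete synchronization of a diffusive chain of $N$ chaotic units pinned at one end, the master stability condition \cite{Pecora,Sorrentino} demands a coupling that grows at least as $N^2$. The closest rigorous results on driven waves \cite{Lanford,Fernandez,Stewart} concern feedforward chains. In particular, Ref.~\cite{Fernandez} proves global stability of such waves for piecewise affine phase oscillators, which are not chaotic.

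Here we treat smooth chaotic flows with symmetric nearest neighbor coupling. We determine the coupling threshold up to constant factors, uniformly in $N$, and compute how the coherence changes from site to site. We begin with a single element and its response to pulses, and then pass to the chain.

The element is a smooth flow $\dot x=f(x)$ of dimension $m\ge3$, whose orbits travel a route made of four pieces.

(i) \emph{Focus.} In a chart $|z|\le2$, $|w|\le1$, with $z\in\mathbb C$ and $w\in\mathbb R^{m-2}$,
\[
\dot z=\lambda z,\qquad \dot w=-Aw,\qquad \lambda=\gamma+\ii\omega .
\]
Here $\gamma,\omega>0$, and $w\cdot Aw\ge\alpha|w|^2$ with $\alpha>0$.

(ii) \emph{Escape.} The orbit from $z=e^{\ii\theta}$, $|w|\le w_0$, reaches the entrance $\varphi=0$ of the island transversally after a time $\tau_1(\theta,w)$. It arrives at $y=Y(\theta,w)$, with $|Y|\le1/2$.

(iii) \emph{Island.} In a chart $0\le\varphi\le L$, $|y|\le1$, with $y\in\mathbb R^{m-1}$,
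\[
\dot\varphi=1,\qquad \dot y=-My,\qquad y\cdot My\ge\kappa|y|^2,\quad \kappa>\gamma .
\]

(iv) \emph{Spike.} After a fixed time $\tau$, the orbit from $\varphi=L$, $|y|\le y_0$, is in the focus chart at $(z,w)=(Z(y),W(y))$. We require $Z(0)=0$ and $|W|\le1/2$. The crossing of $\varphi=L$ defines the spike time.

The length $L$ is large and all the other data are fixed. The linear form (i) holds in suitable coordinates at any nonresonant saddle focus of this type \cite{Sternberg}. The form (iii) also describes the passage near a linear saddle, with $\varphi$ proportional to the logarithm of the unstable coordinate. A similar funnel occurs in blue sky bifurcations \cite{Turaev}.

The island returns every orbit to within $O(\delta)$ of the stable manifold $z=0$, where
\[
\delta=e^{-\kappa L}.
\]
This is the scale of the chaotic tangle. To leading order the return point is $\delta F(\theta)=Z'(0)e^{-ML}Y(\theta,0)$. When $|F|$ is of order one, the next interspike interval is $T_0+O(1)$, with
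\[
T_0=L+\gamma^{-1}\ln(1/\delta).
\]
It is longer when $|F|$ is small.

Examples are obtained by joining the two charts with flow boxes. Take $m=3$, read $y$ as a complex number, and set $A=\alpha$, $M=\kappa$, $Z=y$, $W=w_0=y_0=1/2$ and $Y=[1+(1+w)e^{\ii\theta}]/5$. The orbit $\theta=\pi$, $w=0$ is homoclinic. If $\gamma<\alpha$, Shilnikov's theorem \cite{Shilnikov} gives horseshoes for every $L$, so this is an HC element in the sense of Ref.~\cite{AAL}.

The sites $j=1,\dots,N$ are coupled by
\begin{equation}
\dot x_j=f(x_j)+\eps B(x_j)\,[S(x_{j-1})+S(x_{j+1})].
\label{chain}
\end{equation}
The vector field $B$ and the output $S$ are smooth and bounded, together with their derivatives, uniformly in $L$. Linear coupling corresponds to $B$ being constant and $S$ being one of the physical variables. We do not assume that $B$ vanishes on the island.

Write $S=S_0+S_1$. The spike part $S_0$ vanishes on the pieces (i)--(iii). Along (iv) it is a pulse $P(s,y)$, $0\le s\le\tau$. The remainder $S_1$ is the background. At the ends of the chain we put $S(x_{N+1})=0$ and replace $S(x_0)$ by the stimulus $\sum_nP(t-t_{0,n},0)$. We assume that a pulse excites the unstable mode:
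\[
K=B_z(0)\int_0^\tau e^{-\lambda s}P(s,0)\,ds\ne0 .
\]
The constants $c,C>0$ may change from line to line. They never depend on $L$, $\eps$, $N$ or the stimulus.

We first take $S_1=0$. The time spent near a saddle is logarithmic in the perturbation, as is familiar for noisy homoclinic cycles \cite{Stone}. Accordingly we define the latency, the exit angle and the time needed to advance by one site:
\begin{gather*}
d=-\gamma^{-1}\ln|\eps K|,\qquad \theta_*=\arg K+\omega d,\\
h=d+\tau_1(\theta_*,0)+L .
\end{gather*}
Fix an interval of waiting times $J=[u_-,u_+]\subset(0,L-1]$ and a number $\mu$ such that
\begin{equation}
\frac{\delta}{\eps}e^{\gamma u_+}\le\mu,\qquad
e^{\gamma u_+-\kappa u_-}+e^{-\alpha u_-}+\eps\le\mu^2 .
\label{small}
\end{equation}
Throughout we assume $\mu\le\mu_0$, for a sufficiently small constant $\mu_0$. In particular $u_-$ and $d$ exceed $\tau+2$. The first inequality makes a pulse dominate the chaotic tangle. The term $e^{\gamma u_+-\kappa u_-}$ measures what survives of the pulse sent back by the downstream neighbor, and it is the reason for requiring $\kappa>\gamma$. The scale $\rho=\mu\eps e^{-\gamma u_+}$ satisfies
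\begin{equation}
\delta\le\rho\le\mu^3,\qquad \eps e^{-\kappa u_-}\le\mu\rho .
\label{rho}
\end{equation}

\medskip\noindent\textbf{Lemma.} \emph{Let an element spike at time $t'-u$ with $y=\rho\eta$. Let it then receive a pulse $P(\cdot,\rho\eta')$ starting at $t'$, and possibly a second pulse $P(\cdot,\rho\eta'')$ starting at $t''=t'+h-r$. Suppose that $u,r\in J$ and $|\eta|,|\eta'|,|\eta''|\le1$. Then its next spike occurs at time $t'+h+G$ with $y=\rho H$, where $G,H$ are smooth functions of $(u,r,\eta,\eta',\eta'')$ and}
\begin{equation}
G=\re(\chi q)+O_1(\mu^2),\qquad H=\eta_*+O_1(\mu).
\label{GH}
\end{equation}
\emph{Here $O_1(s)$ denotes a function bounded by $Cs$ together with its first derivatives, and}
\begin{gather*}
q=\frac{\rho\,e^{\lambda(u-\tau)}Z'(0)\eta}{\eps K}=O_1(\mu),\\
\eta_*=\rho^{-1}e^{-ML}Y(\theta_*,0),\qquad|\eta_*|\le1/2,\\
\chi=-\gamma^{-1}\,[1+(\omega+\ii\gamma)\,\partial_\theta\tau_1(\theta_*,0)] .
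\end{gather*}

\emph{Proof.} In either chart the free flow is affine, with linear part $e^{\Lambda s}$, say. By variation of constants, a completed pulse $P(\cdot,y')$ has the same effect as a jump $x\to x+\eps k$ at its starting time, where
\[
k=\int_0^\tau e^{-\Lambda s}B(x(s))P(s,y')\,ds .
\]
The function $k$ is bounded together with its first derivatives in $x$, $y'$ and $\eps$.

At time $t'$ the element is at
\begin{align*}
z&=e^{\lambda(u-\tau)}Z(\rho\eta)=\eps K\,[q+O_1(\mu\rho)],\\
w&=e^{-A(u-\tau)}W(\rho\eta)=O_1(\mu^2).
\end{align*}
Since $z$, $w$, $\rho\eta'$ and $\eps$ are all $O_1(\mu^2)$, we have $k_z=K+O_1(\mu^2)$. The first jump therefore gives
\[
z^+=\eps K\,[1+q+O_1(\mu^2)],\qquad w^+=O_1(\mu^2).
\]
The element reaches $|z|=1$ after the time $D=-\gamma^{-1}\ln|z^+|$, at the angle $\theta=\arg z^++\omega D$, with $w=O_1(\mu^2)$. Expanding the logarithm,
\begin{align*}
D&=d-\gamma^{-1}\re q+O_1(\mu^2),\\
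\theta&=\theta_*+\im q-(\omega/\gamma)\re q+O_1(\mu^2).
\end{align*}
It enters the island at time $t'+D+\tau_1(\theta,w)=t'+h-L+G_0$, where $G_0=\re(\chi q)+O_1(\mu^2)$. The entrance point is $Y(\theta,w)=Y(\theta_*,0)+O_1(\mu)$.

At time $t''$ it is at $\varphi=L-r-G_0$. Since $\tau+2<r\le L-1$, the second pulse acts entirely inside the island. Denote its jump by $\eps(k_\varphi,k_y)$, and set $k=0$ if it is absent. The time remaining until the exit is $r+G$, where $G=G_0-\eps k_\varphi$. At the exit,
\[
y=e^{-M(L-\eps k_\varphi)}Y(\theta,w)+\eps\,e^{-M(r+G)}k_y .
\]
By (\ref{rho}) and $\|e^{-ML}\|\le\delta$, the first term is $\rho\eta_*+O_1(\mu\rho)$ and the second is $O_1(\mu\rho)$. \hfill$\square$

\medskip
We now turn to the chain. Let $t_{j,n}$ and $\rho\eta_{j,n}$ be the time and the coordinate $y$ of the spike of site $j$ in the wave launched by the $n$th stimulus pulse. Put
\[
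g_{j,n}=t_{j,n}-t_{j-1,n}-h,\qquad I_{j,n}=t_{j,n}-t_{j,n-1}.
\]
With $t'=t_{j-1,n}$ and $t''=t_{j+1,n-1}$, the Lemma gives
\begin{equation}
\begin{split}
(g_{j,n},\eta_{j,n})&=(G,H)\big(u_{j,n},r_{j,n},\eta_{j,n-1},\\
&\hspace{22mm}\eta_{j-1,n},\eta_{j+1,n-1}\big),\\
u_{j,n}&=I_{j-1,n}-h-g_{j,n-1},\\
r_{j,n}&=u_{j,n}-g_{j+1,n-1},\\
I_{j,n}&=I_{j-1,n}+g_{j,n}-g_{j,n-1}.
\end{split}
\label{rec}
\end{equation}
Here $\eta_{0,n}$, $\eta_{N+1,n}$ and $g_{N+1,n}$ are zero, and the second pulse is absent for $j=N$.

Call a solution of (\ref{rec}) \emph{regular} if $u_{j,n},r_{j,n}\in J$ and $|\eta_{j,n}|\le1$ throughout. In a regular solution the spikes of adjacent sites alternate, with gaps $h+g$ and $u$ that exceed $\tau$. Each site thus receives exactly the pulses allowed in the Lemma, and none while it is spiking. Regular solutions are therefore exact solutions of (\ref{chain}).

\medskip\noindent\textbf{Theorem 1.} \emph{Let $S_1=0$, assume (\ref{small}), and let every stimulus interval satisfy $u_-+1\le I_{0,n}-h\le u_+-1$. Suppose that either (a) the stimulus is periodic and $N$ is arbitrary, or (b) the stimulus is arbitrary and $N\le c/\mu$. Then exactly one regular solution is defined for all times. It is exponentially stable, and}
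\[
|t_{j,n}-t_{0,n}-jh|\le Cj\mu .
\]
\emph{In case (a) it has the period of the stimulus, and all its Floquet multipliers have modulus at most $C\mu$.}

\emph{Proof.} By (\ref{GH}) there is a constant $C_1$ such that $|G|\le C_1\mu$, $|H|\le1/2+C_1\mu$, and $G,H$ have Lipschitz constants at most $C_1\mu$. For two arrays $(g,\eta)$ with the same stimulus, set
\[
e_n=\max_j2^{-j}\big(|\Delta g_{j,n}|+|\Delta\eta_{j,n}|\big).
\]
Summing the last line of (\ref{rec}) gives $|\Delta I_{j-1,n}|\le2^j(e_n+e_{n-1})$. Hence, whenever the arguments lie in the domain of the Lemma, the right-hand sides of the first line differ in the same norm by at most $C\mu(e_n+e_{n-1})$. They therefore define a contraction for the norm $\sup_ne_n$, for every $N$.

Consider the closed set $|g|\le C_1\mu$, $|\eta|\le1$. In case (a) restrict it to arrays independent of $n$. Then $I_{j,n}=I_{0,n}$, and $u,r$ are within $2C_1\mu$ of $I_{0,n}-h$. In case (b) they are within $2NC_1\mu$ of it. In both cases they lie in $J$ with a margin of $1/2$, so the set is mapped into itself. The fixed point is the required solution, and the bound on the spike times follows by summing the $g_{j,n}$.

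For any two regular solutions the same estimate gives
\begin{equation}
e_n\le C\mu\,e_{n-1}.
\label{decay}
\end{equation}
Since $e_n$ is bounded, this proves uniqueness.

By continuity, a solution of (\ref{chain}) that starts close to the regular one remains close until a complete wave has crossed the chain. Label this wave $n=0$. The subsequent spike data obey (\ref{rec}), with $e_0$ bounded by a multiple of the initial distance. If $e_0$ is small, (\ref{decay}) keeps them within the margins by induction, and gives $e_n\le(C\mu)^ne_0$. The trajectory between spikes depends smoothly on these data. Exponential stability and the bound on the multipliers follow. \hfill$\square$

\medskip
The rate of attraction is independent of $N$, although the size of the basin obtained in the proof is not. For a stimulus of period $T$, take $J=[u-1,u+1]$ with $u=T-h$, and $\mu=\mu_0$. If $\eps\le c$, condition (\ref{small}) holds throughout the window
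\begin{equation}
h+C\le T\le h+\min\{L,\ell\}-C,
\label{window}
\end{equation}
where $\ell=\gamma^{-1}\ln(\eps/\delta)$. Since $h+\ell=T_0+O(1)$, the window lies on the fast side of the natural period, as observed in Refs.~\cite{AAL,Leyva}.

For aperiodic stimuli, take for instance $\eps=\delta e^{\gamma L}$ and $J=[s_-L,s_+L]$, with $s_-<s_+<1$ and $\gamma s_+<\kappa s_-$. Then $\mu$ can be chosen exponentially small in $L$. Patterns whose intervals vary over a range proportional to $L$ are thus relayed over exponentially many sites. For a single HC element, imposing a pattern by pulses was proposed in Ref.~\cite{Marino}.

Reference~\cite{AAL} argues that the background need not be removed from the output by an artificial threshold. The next statement confirms this for periodic stimuli.

\medskip\noindent\textbf{Proposition.} \emph{In case (a) of Theorem 1, let $\eps L\le1$ and $\sigma=\mu^2e^{-\gamma u_+}$. Allow a background with $\|S_1\|_{C^1}\le c_0\sigma$, where $c_0$ is a small constant. For every $N$ there is still a solution with the period of the stimulus and one spike per site and period. All its Floquet multipliers have modulus less than $1/2$.}

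\emph{Proof.} We first extend the Lemma. Add to the pulses a continuous input $\sigma\beta(t-t')$ with $|\beta|\le1$, and regard $\beta$, in the supremum norm, as one more argument. Let $X<\infty$ be the largest norm, over the cycle, of the derivative of $x(t)$ with respect to the arguments at fixed $t-t'$. The added field has size $O(\eps\sigma)$ and derivative $O(\eps\sigma)(1+X)$. By variation of constants it changes
\begin{itemize}
\item the outcome of each stage of bounded duration (spike, pulses, escape) by $O(\eps\sigma)$;
\item $z(t')$ by $O(\eps\sigma e^{\gamma u_+})=O(\eps\mu^2)$;
\item $e^{-\lambda(t-t')}z(t)$, for $t>t'$, by a further $O(\eps\sigma)$, because $e^{-\gamma(t-t')}$ is integrable;
\item the contracted variables $w$ and $y$ by $O(\eps\sigma)=O(\mu\rho)$;
\item $\varphi$, across the island, by $O(\eps\sigma L)=O(\mu^2)$.
\end{itemize}
The derivatives of these changes obey the same bounds multiplied by $1+X$. Each change falls within the error term at the corresponding step of the proof of the Lemma. Following those steps gives $X\le C+C\mu(1+X)$. Hence $X\le C$, and (\ref{GH}) remains valid.

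In the chain, the input $\sigma\beta$ of site $j$ consists of $S_1(x_{j\pm1})$ and of the $O(\eps\sigma)$ deviations of the neighbors' spikes from the shapes $P$. Thus $|\beta|\le C(c_0+\eps)$. Since $X$ and the velocities are bounded, the variation of $\beta$ is at most $C(c_0+\eps)$ times the largest variation of the spike times, $\eta$ and $\beta$ within two sites and two waves.

Consider a periodic solution with $u,r\in J$ and $|\eta|,|\beta|\le1$, and a Floquet solution of its variational equation whose multiplier has modulus $1/2$. Writing $\Delta$ for the resulting variations, put
\begin{align*}
E&=\max_j2^{-j}\big(|\Delta t_{j,0}|+|\Delta\eta_{j,0}|\big),\\
E'&=\max_j2^{-j}\|\Delta\beta_{j,0}\| .
\end{align*}
We have $\Delta t_{0,n}=0$ and $t_{j,n}=t_{j-1,n}+h+G$, so
\begin{align*}
E&\le E/2+C\mu(E+E'),\\
E'&\le C(c_0+\eps)(E+E').
\end{align*}
Hence $E=E'=0$ and the Floquet solution vanishes. No multiplier can therefore lie on the circle of radius $1/2$.

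Now increase the background continuously from zero to $S_1$. Initially all the multipliers are inside this circle, by Theorem 1, and they cannot cross it. The periodic solution thus continues locally by the implicit function theorem. It never reaches the boundary of the allowed domain, since $|g|\le C\mu$, $|\eta|\le1/2+C\mu$ and $|\beta|\le C(c_0+\eps)$. By compactness it continues up to the full background. \hfill$\square$

\medskip
At the fast end of the window (\ref{window}), both $\mu$ and $u_+$ are constants. The admissible background is then a fixed fraction of the spike height, independent of $L$, $\eps$ and $N$.

We can now identify the threshold. Call a solution of (\ref{chain}) \emph{$T$-locked} if it has the period $T$ of the stimulus and every site spikes once per period, entering the island with $|y|\le3/4$. Let $\eps_c(T,N)$ be the infimum of the couplings for which an exponentially stable $T$-locked solution exists.

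\medskip\noindent\textbf{Theorem 2.} \emph{Let $L\ge C$ and $\|S_1\|_{C^1}\le c$. For every $N$, and for all periods with $L+\gamma^{-1}\ln L+C\le T\le T_0-C$,}
\begin{equation}
c\,e^{-\gamma(T-L)}\le\eps_c(T,N)\le C\,e^{-\gamma(T-L)} .
\label{sharp}
\end{equation}
\emph{Below the lower bound there is no $T$-locked solution, stable or unstable.}

\emph{Proof.} The time $h$ is continuous in $\eps$ and equals $L+\gamma^{-1}\ln(1/\eps)+O(1)$. Choose $\eps$ so that $T$ is the left end of (\ref{window}). Then $\eps$ is of order $e^{-\gamma(T-L)}$, and $\ell=T_0-T+O(1)$. The restrictions on $T$ ensure that $\eps L\le1$ and that the window is nonempty. The Proposition gives the upper bound.

For the lower bound we may assume $\eps L\le1$, since otherwise $\eps>1/L\ge e^{-\gamma(T-L)}$. Whatever its neighbors do, a site receives an input of size $O(\eps)$. On the island,
\[
|\dot\varphi-1|\le C\eps,\qquad d|y|/dt\le-\kappa|y|+C\eps .
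\]
The passage thus lasts at least $L-C$ and ends with $|y|\le C(\delta+\eps)$. After the spike, $|z|\le C(\delta+\eps)$. Near the focus $d|z|/dt\le\gamma|z|+C\eps$, so reaching $|z|=1$ takes at least $-\gamma^{-1}\ln(\delta+\eps)-C$. Meanwhile $|w|$ falls below $w_0/2$, so the site leaves along (ii) and returns to the island with $|y|\le1/2+C\eps$. Consequently every interspike interval satisfies
\begin{equation}
I\ge L-\gamma^{-1}\ln(\delta+\eps)-C .
\label{limit}
\end{equation}
Taking $I=T$ gives $\delta+\eps\ge c\,e^{-\gamma(T-L)}$. Since $\delta=e^{-\gamma(T_0-L)}$ and $T\le T_0-C$, the term $\delta$ is at most half of the right-hand side. \hfill$\square$

\medskip
At $T=T_0-C$ the threshold (\ref{sharp}) is of order $\delta$. Propensity is therefore measured by one number, the ratio $\eps/\delta$ of the coupling to the size of the tangle. If $\eps\le\delta$, then by (\ref{limit}) no input shortens an interval below $T_0-C$. Within our class this plays the role of the comparison with Lorenz chaos in Ref.~\cite{AAL}. If $\delta\ll\eps\le\delta e^{\gamma L}$, then (\ref{window}) and (\ref{limit}) show that the locking range below $T_0$ has width $\gamma^{-1}\ln(\eps/\delta)+O(1)$, for a chain of any length.

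The indicator used in Ref.~\cite{AAL} is the coherence $R_j$, the mean interspike interval of site $j$ divided by its standard deviation. It is infinite at every site of a locked solution. To see how it propagates, we perturb the stimulus:
\[
I_{0,n}=T+\nu\zeta_n .
\]
The $\zeta_n$ are independent, identically distributed and bounded, with mean zero and variance one. We take $S_1=0$ and $J=[u-1,u+1]$ with $u=T-h$, and define
\begin{equation}
a=-\re\frac{\chi\lambda\,\delta F(\theta_*)\,e^{\lambda(u-\tau)}}{\eps K}
=a_0\frac{\delta}{\eps}e^{\gamma u}\cos(\omega u+\psi).
\label{a}
\end{equation}
Neither $a_0$ nor $\psi$ depends on $T$. Since $|\chi|\ge1/|\lambda|$, we have $a_0\ge e^{-\gamma\tau}|F(\theta_*)/K|$.

\medskip\noindent\textbf{Theorem 3.} \emph{Assume (\ref{small}). For every $N$ and all sufficiently small $\nu$ there is a stationary regular response, and the limits $\mathcal R_j=\lim_{\nu\to0}R_j/R_0$ exist. For $1\le j\le N$,}
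\begin{align*}
c(1+aj)^{1/4}\le\mathcal R_j&\le C(1+aj)^{1/4}&&\text{if }a\ge C\mu^2,\\
e^{-3|a|j}\le\mathcal R_j&\le e^{-|a|j/4}&&\text{if }a\le-C\mu^2 .
\end{align*}

\emph{Proof.} The right-hand side of (\ref{rec}) is a $C^1$ map of bounded arrays, and it is a contraction near the periodic solution. By the implicit function theorem, for small $\nu$ there is a regular response that depends differentiably on the stimulus in the supremum norm. By uniqueness it commutes with the shift in $n$, so it is stationary. Its mean intervals equal $T$, by the last line of (\ref{rec}).

Let $b$ stand for the shift $n\to n-1$. We solve the linearization of (\ref{rec}) in the form
\begin{gather*}
\Delta g_j=Q_j(b)\,\Delta I_{j-1},\qquad\Delta\eta_j=V_j(b)\,\Delta I_{j-1},\\
\Delta I_j=\Gamma_j(b)\,\Delta I_{j-1},\qquad\Gamma_j=1+(1-b)Q_j .
\end{gather*}
Let $\mathcal D_j=O(\mu)$ be the Jacobian of $(G,H)$ at site $j$ of the periodic solution. The equations become
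\begin{multline*}
(Q_j,V_j)=\mathcal D_j\big(1-bQ_j,\;1-bQ_j-b\Gamma_jQ_{j+1},\\
bV_j,\;V_{j-1}/\Gamma_{j-1},\;b\Gamma_jV_{j+1}\big),
\end{multline*}
with $\Gamma_0=1$ and with $V_0$, $V_{N+1}$, $Q_{N+1}$ equal to zero.

Consider functions analytic in $|b|<2$, with real Taylor coefficients and $|Q_j|,|V_j|\le1/6$. For them $|\Gamma_j-1|\le1/2$, so the right-hand side is a contraction in the supremum norm, uniformly in $N$. Its fixed point has $Q_j,V_j=O(\mu)$. These functions define summable filters, and so they give the unique bounded solution of the linearized problem.

On the periodic solution $u_j=u+O(\mu)$ and $\eta_j=\eta_*+O(\mu)$. By (\ref{GH}), $\partial_uG=-a+O(\mu^2)$ and $\partial_rG=O(\mu^2)$. The other derivatives of $G$ are $O(\mu)$ and multiply quantities that are $O(\mu)$. Hence
\[
Q_j(b)=-a+O(\mu^2)\qquad(|b|<2).
\]
For $k\ge1$ the $k$th Taylor coefficient of $Q_j$ is therefore $O(\mu^22^{-k})$. As the coefficients are real, $\im Q_j(e^{\ii\xi})=O(\mu^2|\sin\xi|)$. Using $\sin^2\xi\le2(1-\cos\xi)=|1-e^{\ii\xi}|^2$, we obtain
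\begin{equation}
|\Gamma_j(e^{\ii\xi})|^2=1-2(1-\cos\xi)\,[a+O(\mu^2)],
\label{gain}
\end{equation}
uniformly in $j$, $N$ and $\xi$. Parseval's identity gives
\[
\mathcal R_j^{-2}=\frac1{2\pi}\int_{-\pi}^{\pi}\prod_{l=1}^j|\Gamma_l(e^{\ii\xi})|^2\,d\xi .
\]

Under either hypothesis on $a$, the error in (\ref{gain}) is at most $|a|/2$. If $a>0$, the product lies between $e^{-6aj(1-\cos\xi)}$ and $e^{-aj(1-\cos\xi)}$. Both have integrals of order $(1+aj)^{-1/2}$. If $a<0$, the product lies between $e^{|a|j(1-\cos\xi)/2}$ and $e^{6|a|j}$. By Jensen's inequality the mean of the former is at least $e^{|a|j/2}$. The stated bounds follow. \hfill$\square$

\medskip
Both alternatives occur. Suppose that $|F(\theta_*)|\ge c$ and that $\ell\le L$ is large. For $C\le\ell-u\le c\ell$, condition (\ref{small}) holds with $\mu=(\delta/\eps)e^{\gamma(u+1)}$, and $|a|$ is of order $\mu|\cos(\omega u+\psi)|$. Apart from gaps of width $O(\mu)$, this part of the window splits into bands of width $\pi/\omega$. In one band the chain sharpens the stimulus, and in the next it amplifies the jitter, although the periodic response is stable in both. The near constancy of $R$ along the chain reported in Ref.~\cite{AAL} holds here for $|a|j\ll1$, and fails on longer scales.

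The smoothing or amplification of interval fluctuations according to the slope of a dispersion relation is known from the kinematic theory of excitable media \cite{Miller,Elphick,Horikawa}, including media with oscillatory recovery \cite{Elphick}. In the present setting the relation is derived, with error bounds, from the equations of the chaotic chain. Its oscillations (\ref{a}) grow with the period, because they come from an unstable focus.

In conclusion, a sensitive focus and a contracting island allow a symmetric chain of any length to lock to a weak stimulus at one end. The least coupling is given by (\ref{sharp}), and it comes down to the size of the chaotic tangle near the natural period. The eigenvalue of the focus also sets the spacing of the bands in which coherence is gained or lost.

These results concern the class (i)--(iv) with large $L$, driven by pulses. We have not verified the hypotheses for the six-variable laser model of Ref.~\cite{AAL}, whose stimulus is sinusoidal, and we prove nothing about the Lorenz equations. Two further questions remain open: whether the locked state, which we have shown to be locally attracting, captures typical initial conditions; and how jitter of finite size evolves beyond the distance $1/\mu$.

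\end{document}
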